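\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quiet sigma delta quantization, and global convergence from a two-step energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We give a short proof of Ward's theorem that every orbit of the asymmetrically-damped second-order sigma delta map converges to the origin, for every amplification factor $\gamma \geq 1$ and every damping factor $0 \leq \rho < 1$. The proof needs no invariant or trapping region. An energy which is compared with its two previous values shows that the first state variable is eventually bounded by one. Once this bound holds, the returns of the orbit to the damped half plane are controlled by a linear recursion.
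\end{abstract}

\section{Introduction}

An analog-to-digital converter replaces the samples $f_n$ of a signal by symbols $q_n$ from a finite alphabet. In sigma delta ($\Sigma\Delta$) quantization the alphabet is very small and the sampling rate is high. The symbols are chosen by feedback, so that the error $f_n - q_n$ is mostly removed by a low-pass filter; see Daubechies and DeVore \cite{DD} for the approximation theory.

\subsection{Sigma delta quantization}

We consider the tri-level quantizer
\[
Q(s) = \begin{cases} 1, & s \geq 1/2, \\ 0, & |s| < 1/2, \\ -1, & s \leq -1/2, \end{cases}
\]
and the second-order recursion
\begin{equation}
\label{standard}
q_n = Q(\gamma u_n + v_n), \qquad u_{n+1} = u_n + f_n - q_n, \qquad v_{n+1} = v_n + u_{n+1}.
\end{equation}
Most work on recursions of this kind asks whether the state $(u_n,v_n)$ stays bounded. Farrell and Feely \cite{FF} treat constant input by following parabolic arcs of the trajectory. Y{\i}lmaz \cite{Y} treats general bounded input by constructing convex invariant regions, a method extended to expanding schemes in \cite{BW}. Joy, Krahmer and Lupoli \cite{JKL} have recently obtained bounds for one-bit schemes with longer filters by analyzing trajectories in place of invariant sets.

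\subsection{Quiet $\Sigma\Delta$ quantization}

Boundedness does not prevent the output from cycling forever after the input has stopped. Following Ward \cite{W}, we call a scheme \emph{quiet} if zero input drives both its state and its output to zero. Multiplying the state by a factor $\rho<1$ before every step of \eqref{standard} does not achieve this, since periodic orbits can survive. Ward's remedy is to apply the factor only when $u_n \geq 0$. She proved in \cite{W} that the resulting scheme is quiet; a version with a four-level quantizer appears in her thesis \cite{Wthesis}. We know of no later proof, and our purpose is to give a simpler one.

\section{The main result}

With zero input, \eqref{standard} is the iteration of the piecewise affine map
\[
T(u,v) = (u - q,\; u + v - q), \qquad q = Q(\gamma u + v).
\]

\begin{theorem}[Ward {\cite[Theorem 2.1]{W}}]
\label{main}
Let $\gamma \geq 1$ and $0 \leq \rho < 1$, and define $M:\mathbb{R}^2 \to \mathbb{R}^2$ by
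\[
M(u,v) = \begin{cases} T(\rho u, \rho v), & u \geq 0, \\ T(u,v), & u < 0. \end{cases}
\]
Then the origin is a globally attracting fixed point of $M$. That is, $M{\bf 0} = {\bf 0}$, and $M^n {\bf x} \to {\bf 0}$ for every ${\bf x} \in \mathbb{R}^2$.
\end{theorem}

\paragraph{Comparison with the earlier proof.}
The proof in \cite{W} is built around a union $S$ of two parallelograms. It shows that $S$ is invariant, that the nonzero outputs alternate in sign on $S$, and that orbits in $S$ converge. To bring every orbit into $S$, it uses the Lyapunov function $V = u^2 + |2v-u|$. One case analysis confines the points where $V$ increases to a second region $R \subset S$, and another verifies the hypotheses of a general trapping lemma.

We use neither region. Their place is taken by one inequality, Proposition \ref{energy}, which holds along every orbit and involves the function
\begin{equation}
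\label{E}
E(u,v) = u^2 + \big(|w| - \beta\big)_+, \qquad \text{where} \quad \beta = 2\gamma - 1, \quad w = 2v + (\beta - 1)u,
\end{equation}
and $t_+ = \max\{t,0\}$. The inequality lets $E$ increase in a single step, but bounds it in terms of its last \emph{two} values. This allows for the steps at which the output merely reverses the previous output.

Several ideas are inherited. The division into two stages is Ward's, as is the observation that $u$ is eventually multiplied by exactly $\rho$ between visits to $\{u \geq 0\}$ \cite[Lemma 3.2]{W}. Our Lemma \ref{recur} is a global version of a recurrence argument used there. The function $E$ is modeled on her $V$, which she adapts from the thesis of S.~Zeng. Letting a Lyapunov function increase temporarily is a known device, familiar from Razumikhin's method for delay equations; see Ahmadi and Parrilo \cite{AP} for discrete-time and piecewise affine systems. What is new, as far as we know, is the function \eqref{E} with its two-step inequality, together with the short argument that the bound $u_n \leq 1$ alone forces convergence. No result from these papers is used in the proof.

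\paragraph{Numerical illustration.}
Take $\gamma = 5$ and the initial point $(-3.4,\,12.7)$ of the orbit plotted in \cite{W}. The first three outputs are $-1,-1,1$, and no damping occurs during these steps. The first four values of $E$ are $11.56$, $5.76$, $1.96$, $5.76$. The third output reverses the second, and $E$ rises only to the value it had two steps earlier.

\section{Proof of Theorem \ref{main}}

Clearly $M{\bf 0} = {\bf 0}$. Fix an orbit ${\bf x}_n = (u_n,v_n) = M^n{\bf x}_0$. Put $\rho_n = \rho$ if $u_n \geq 0$, and $\rho_n = 1$ if $u_n<0$. Then
\begin{equation}
\label{rec}
q_n = Q\big(\rho_n(\gamma u_n + v_n)\big), \qquad u_{n+1} = \rho_n u_n - q_n, \qquad v_{n+1} = \rho_n v_n + u_{n+1}.
\end{equation}
The argument has two parts:
\begin{enumerate}
\item In Section \ref{sec:returns}, we show that the orbit converges if $u_n \leq 1$ for all large $n$.
\item In Section \ref{sec:energy}, we obtain this bound from the energy inequality.
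\end{enumerate}

\subsection{Returns to the half plane and convergence to the origin}
\label{sec:returns}

\begin{lemma}
\label{recur}
We have $u_n \geq 0$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Suppose that $u_n < 0$ for all $n \geq N$. From time $N$ on, $u_n$ changes only by integers, so it stays below a fixed negative number. Since $v_{n+1} = v_n + u_{n+1}$, it follows that $\gamma u_n + v_n \to -\infty$. Hence $q_n = -1$ for all large $n$, and $u_n \to +\infty$, a contradiction.
\end{proof}

If $\rho = 0$, then $u_n \geq 0$ gives ${\bf x}_{n+1} = {\bf 0}$, and the theorem follows from the lemma. From now on we assume $0 < \rho < 1$.

\begin{proposition}
\label{converge}
If $u_n \leq 1$ for all large $n$, then $q_n = 0$ for all large $n$, and ${\bf x}_n \to {\bf 0}$.
\end{proposition}

\begin{proof}
Let $t_0 < t_1 < \cdots$ be the times at which $u_n \geq 0$, and write $(a_k,b_k) = {\bf x}_{t_k}$. After discarding finitely many of these times, we have $0 \leq a_k \leq 1$ for all $k$. For $t_k < n < t_{k+1}$ we have $u_n<0$ and $\rho_n = 1$, so \eqref{rec} gives
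\[
a_{k+1} - \rho a_k \in \mathbb{Z}, \qquad b_{k+1} \leq \rho b_k + a_{k+1}.
\]
If $a_k > 0$, then $0 < \rho a_k < 1$, which forces $a_{k+1} = \rho a_k > 0$. So either every $a_k$ is zero, or we may restart the numbering at a positive one. In both cases $a_{k+1} = \rho a_k$ for all $k$, and by induction
\[
a_k = \rho^k a_0, \qquad b_k \leq \rho^k (b_0 + k a_0).
\]
For all large $k$, therefore, $\rho(\gamma a_k + b_k) < 1/2$, and so $q_{t_k} \leq 0$. Then $u_{t_k+1} = \rho a_k - q_{t_k} \geq 0$, whence $t_{k+1} = t_k + 1$ and $q_{t_k} = \rho a_k - a_{k+1} = 0$. Thus from some time $N$ on we have $\rho_n = \rho$ and $q_n = 0$, and
\[
{\bf x}_{N+j} = \rho^j (u_N,\; v_N + j u_N) \longrightarrow {\bf 0} \qquad \text{as } j \to \infty. \qedhere
\]
\end{proof}

\subsection{The energy inequality and a global bound}
\label{sec:energy}

Write $E_n = E(u_n,v_n)$, with $E$ as in \eqref{E}. Note that $u_n^2 \leq E_n$.

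\begin{proposition}
\label{energy}
For every $n \geq 1$,
\[
E_{n+1} \leq \max\big\{ 1,\; \rho_n E_n,\; \rho_n \rho_{n-1} E_{n-1} \big\}.
\]
\end{proposition}

\noindent The verification is given in Section \ref{sec:proof}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $p_0 = 1$ and $p_{n+1} = \rho_n p_n$, and choose $C$ so that $E_n \leq C p_n$ for $n = 0,1$. Proposition \ref{energy} and induction give
\[
u_n^2 \leq E_n \leq \max\{1,\; C p_n\} \qquad \text{for all } n \geq 0.
\]
By Lemma \ref{recur}, $p_n \to 0$. Hence $|u_n| \leq 1$ for all large $n$, and Proposition \ref{converge} applies.
\end{proof}

\section{Conclusions and open problems}

Ward asks in \cite[Section 3]{W} whether one Lyapunov function, decreasing along all orbits, could replace the two stages. No continuous function which is zero at the origin and positive elsewhere can do so. Indeed, for $0<\epsilon<1/(2\gamma)$, the orbit of $(-\epsilon,0)$ is $(-\epsilon,-n\epsilon)$ up to the first $n$ with $(\gamma+n)\epsilon \geq 1/2$. At the next step it jumps into $[1/2,1]\times[0,1]$. Such a function has a positive minimum on this rectangle, whereas its value at $(-\epsilon,0)$ tends to zero with $\epsilon$.

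The same orbits show that the time needed for the output to fall silent is not uniformly bounded, even near the origin. It would be useful to estimate this time for typical initial states. Our argument also leaves open the conjectures of \cite[Section 4]{W} on other damping rules, and the case of higher-order schemes.

\section{Proof of Proposition \ref{energy}}
\label{sec:proof}

\begin{proof}
Recall that $\beta = 2\gamma - 1 \geq 1$, and put $w_n = 2v_n + (\beta-1)u_n$. Twice the input of the quantizer is
\[
z_n = 2\rho_n(\gamma u_n + v_n) = \rho_n(w_n + 2u_n),
\]
and \eqref{rec} gives $w_{n+1} = 2\rho_n v_n + 2\gamma u_{n+1} = z_n - (\beta+1) q_n$. In particular,
\begin{equation}
\label{zero}
q_n = 0 \quad \Longrightarrow \quad |w_{n+1}| < 1.
\end{equation}
Suppose instead that $q_n = q = \pm 1$. Then $q z_n \geq 1$, so $q w_{n+1} + \beta = qz_n - 1 \geq 0$. Adding this quantity to $u_{n+1}^2 = (\rho_n u_n - q)^2$, the terms linear in $u_n$ cancel:
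\[
u_{n+1}^2 + (q w_{n+1} + \beta) = \rho_n^2 u_n^2 + \rho_n q w_n \leq \rho_n (u_n^2 + q w_n).
\]
Since $qw_{n+1}+\beta \geq 0$ and $\beta \geq \rho_n \beta$, we obtain, whenever $q_n = q = \pm 1$,
\begin{align}
u_{n+1}^2 &\leq \rho_n (u_n^2 + q w_n), \label{first} \\
u_{n+1}^2 + q w_{n+1} &\leq \rho_n (u_n^2 + q w_n - \beta) \leq \rho_n E_n. \label{second}
\end{align}

Now fix $n \geq 1$ and write $q = q_n$. If $|w_{n+1}| > \beta$, then $q \neq 0$ by \eqref{zero}, and $q w_{n+1} = |w_{n+1}|$ because $q w_{n+1} \geq -\beta$. In this situation \eqref{second} gives $E_{n+1} \leq \rho_n E_n$. Otherwise $E_{n+1} = u_{n+1}^2$, so it remains to bound $u_{n+1}^2$.

\begin{enumerate}
\item {\bf Case 1: $q u_n \geq 0$.} Here $|u_{n+1}| = |\rho_n u_n - q| \leq \max\{1, \rho_n |u_n|\}$, so $u_{n+1}^2 \leq \max\{1, \rho_n E_n\}$.

\item {\bf Case 2: $q u_n < 0$.} Here $1 \leq q z_n = \rho_n(q w_n + 2 q u_n) \leq |w_n|$, so $q_{n-1} \neq 0$ by \eqref{zero}.
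\begin{enumerate}
\item If $q_{n-1} = q$, then \eqref{first} at time $n$ and \eqref{second} at time $n-1$ give
\[
u_{n+1}^2 \leq \rho_n (u_n^2 + q w_n) \leq \rho_n \rho_{n-1} E_{n-1}.
\]
\item If $q_{n-1} = -q$, then $\rho_{n-1} u_{n-1} = u_n - q$, which has the same sign as $u_n$. Hence $\rho_{n-1} = \rho_n$ and $|u_{n+1}| \leq |u_n| + 1 = \rho_{n-1} |u_{n-1}|$. Squaring gives $u_{n+1}^2 \leq \rho_n \rho_{n-1} E_{n-1}$. \qedhere
\end{enumerate}
\end{enumerate}
\end{proof}

\end{document}
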